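\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\half}{\frac12}
\allowdisplaybreaks

\begin{document}

\title[ADI iterations without commutativity]{Logarithmic iteration bounds for alternating direction methods without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the alternating direction implicit (ADI) iteration for a positive definite system whose matrix is a sum of two non-negative terms. If the terms commute, a cycle of parameters is known to halve the error in $O(\log\kappa)$ steps, where $\kappa$ is the condition number. We replace commutativity by a weak form of elliptic regularity. An explicit cycle then halves the error in $O(\log\kappa)$ steps of the Douglas--Rachford iteration and in $O(\log^2\kappa)$ steps of the Peaceman--Rachford iteration. We verify the assumptions for the five-point scheme on any bounded Lipschitz domain, with variable and possibly discontinuous coefficients. This lowers the classical bound of $O(1/h)$ steps to $O(\log(1/h))$ and $O(\log^2(1/h))$, respectively. The first of these bounds is optimal.
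\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system of the form
\begin{equation}\label{eq:system}
Au=f,\qquad A=A_1+A_2,
\end{equation}
where $A_1$ and $A_2$ are symmetric and non-negative and $A$ is positive definite with condition number $\kappa$. The standard example is a difference scheme with mesh size $h$ for an elliptic equation in the plane. There, $A_\ell$ contains the differences in the $\ell$-th direction, the matrix $I+\tau A_\ell$ is tridiagonal after reordering, and $\kappa=O(h^{-2})$.

The alternating direction implicit (ADI) iteration uses this structure through the update
\begin{equation}\label{eq:scheme}
u_{k+1}=u_k+\omega\tau_k(I+\tau_kA_2)^{-1}(I+\tau_kA_1)^{-1}(f-Au_k),
\end{equation}
with parameters $\tau_k>0$ and a fixed relaxation $\omega\in(0,2]$. The choice $\omega=2$ gives the method of Peaceman and Rachford \cite{PR}, and $\omega=1$ that of Douglas and Rachford \cite{DR}. With one well chosen parameter, the error in the example is halved every $O(h^{-1})$ steps. If $A_1$ and $A_2$ commute, a cycle of parameters that runs through the spectrum lowers this number to $O(\log(1/h))$, see \cite{BVY,Varga}.

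Birkhoff and Varga \cite{BV} showed in 1959 that commutativity essentially confines this theory to rectangles. Parameter cycles nevertheless work well on other regions \cite{BVY}, and proving this has been a long-standing problem; see, for example, the account in \cite{Alefeld}. Convergence without commutativity was established for certain parameter sequences in \cite{Pearcy,Alefeld}, and smooth initial errors were studied in \cite{Guilinger,LR}. The closest earlier work is that of Widlund \cite{W66,W71}, who proved rapid convergence of a scaled iteration for a class of non-commuting problems on a rectangle. In optimization, sharp rates are known for a constant parameter \cite{GB}, and convergence is known for certain varying parameters \cite{LT}. To our knowledge, no bound better than $O(h^{-1})$ has been proved for \eqref{eq:scheme} with arbitrary initial errors on a general domain, even for the Laplacian.

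Our starting point is the analysis of the Douglas--Rachford time stepping scheme for stochastic parabolic equations by Eisenmann, Hansen and Jans \cite{EHJ}, which builds on \cite{HH}. They conjugate one step into the contraction $\half(I+U_1U_2)$, where $U_\ell$ is the Cayley transform of $\tau A_\ell$ (compare \cite{LM}). They then compare the scheme with the unsplit parabolic evolution. In that comparison, a bound on $A_\ell A^{-1}$ and parabolic smoothing take the place of commutator estimates.

We apply this idea to \eqref{eq:scheme}, read as a time stepping scheme with a slowly varying step size. The comparison controls only the low frequencies of the error. It misses the components on which both $\tau A_1$ and $\tau A_2$ are large, and a step hardly damps these either. To reach them, we use the known self-duality of the scheme under $(A_1,A_2,\tau)\mapsto(A_1^{-1},A_2^{-1},\tau^{-1})$, see \cite{Eckstein}, and show that our regularity assumption is self-dual as well. The iteration then behaves like two parabolic evolutions, one for $A$ and one for $A_1^{-1}+A_2^{-1}$, whose coupling is weak if the parameter varies slowly. For $\omega=2$ there are also undamped oscillating components. We show that an analytic parameter profile excites them only by an exponentially small amount.

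To summarize, this work has three aims:
\begin{itemize}
\item Prove a bound of $O(\log\kappa)$ steps for every $\omega\in(0,2)$, without commutativity or any smallness condition (Theorem~\ref{thm:DR}).
\item Prove a bound of $O(\log^2\kappa)$ steps for $\omega=2$ under the same assumptions (Theorem~\ref{thm:PR}).
\item Verify these assumptions, uniformly in $h$, for the five-point scheme with variable coefficients on Lipschitz domains (Theorem~\ref{thm:FD}).
\end{itemize}

Section~\ref{sec:problem} states the assumptions and proves that they are self-dual. Section~\ref{sec:scheme} defines the parameter cycle and rewrites the error recursion. Section~\ref{sec:analysis} contains the basic estimates, followed by the two abstract theorems. The five-point scheme is the subject of Section~\ref{sec:example}. Auxiliary lemmas are proved in Appendices~\ref{app:basic} and~\ref{app:lattice}.

\section{Problem description}\label{sec:problem}

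Let $(H,(\cdot,\cdot),\|\cdot\|)$ be a finite-dimensional real Hilbert space. We write $\|v\|_A=\|A^{1/2}v\|$ and use the same symbols for the induced operator norms. The index $\ell$ always ranges over $\{1,2\}$. Up to the end of Section~\ref{sec:analysis} and in Appendix~\ref{app:basic}, the letter $C$ denotes constants that depend only on $\omega$ and on the numbers $s$ and $M$ below. In particular, they depend neither on $\kappa$ nor on $\dim H$.

\begin{assumption}\label{ass:A}
The operators $A_1,A_2\colon H\to H$ are self-adjoint and non-negative, and $A=A_1+A_2$ satisfies $aI\le A\le bI$ for some $0<a\le b$. We set $\kappa=b/a$.
\end{assumption}

The L\"owner--Heinz inequality states that $0\le B_1\le B_2$ implies $B_1^r\le B_2^r$ for $r\in[0,1]$. It gives
\begin{equation}\label{eq:heinz}
\|A_\ell^{\sigma}A^{-\sigma}\|\le1\qquad\text{for }\sigma\in[0,\tfrac12].
\end{equation}
For a bounded non-negative self-adjoint operator $B$ and $\tau>0$, we use the quadratic $K$-functional
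\[
K_B(\tau,v)=\min_w\big(\|v-w\|^2+\tau(Bw,w)\big)=\big(\tau B(I+\tau B)^{-1}v,v\big).
\]
The minimum is attained at $w=(I+\tau B)^{-1}v$. By the spectral theorem, there are $c_\sigma>0$ with
\begin{equation}\label{eq:Kint}
\|B^\sigma v\|^2=c_\sigma\int_0^\infty\tau^{-2\sigma-1}K_B(\tau,v)\,\mathrm{d}\tau\qquad\text{for }\sigma\in(0,\tfrac12).
\end{equation}

\begin{assumption}\label{ass:reg}
There are $s\in(\half,1]$ and $M\ge1$ such that
\begin{enumerate}[label=(\alph*)]
\item $\|A_\ell^sA^{-s}\|\le M$;
\item $K_A(\tau,v)\le M\big(K_{A_1}(\tau,v)+K_{A_2}(\tau,v)\big)$ for all $\tau>0$ and $v\in H$.
\end{enumerate}
\end{assumption}

Part (a) extends \eqref{eq:heinz} beyond the exponent $\half$ by an arbitrarily small amount. Part (b) says that a vector which is smooth for both $A_1$ and $A_2$ is smooth for $A$. Neither part changes if $A_1$ and $A_2$ are multiplied by the same positive number. Both follow from the relative bound used in \cite{EHJ}.

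\begin{lemma}\label{lem:full}
Let Assumption~\ref{ass:A} hold and let $\|A_\ell A^{-1}\|\le M_0$ with $M_0\ge1$. Then Assumption~\ref{ass:reg} holds with $s=1$ and $M=2M_0^2$.
\end{lemma}

\begin{proof}
Only (b) needs proof, and by scaling we may take $\tau=1$. For $w=(I+A)^{-1}v$ we have $K_A(1,v)=(v,Aw)=(Aw,w)+\|Aw\|^2$. The Cauchy--Schwarz inequality gives
\[
|(v,A_\ell w)|\le K_{A_\ell}(1,v)^{\half}\big((A_\ell w,w)+\|A_\ell w\|^2\big)^{\half}\le M_0K_{A_\ell}(1,v)^{\half}K_A(1,v)^{\half}.
\]
Summing over $\ell$ proves the claim.
\end{proof}

This covers all commuting pairs, with $M_0=1$. By \cite[Lemma~4.1]{EHJ}, it also covers the domain decomposition operators of that paper. Allowing $s<1$ is what admits re-entrant corners and discontinuous coefficients in Section~\ref{sec:example}.

If $A_1$ and $A_2$ are invertible, we define the \emph{dual pair} by $A_\ell'=A_\ell^{-1}$ and set $A'=A_1'+A_2'$.

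\begin{lemma}\label{lem:dual}
Let Assumptions~\ref{ass:A} and \ref{ass:reg} hold and let $A_1,A_2$ be invertible. Then the dual pair satisfies Assumption~\ref{ass:reg} with the same $s$ and a constant that depends only on $M$.
\end{lemma}

\begin{proof}
We start with (b), where scaling again allows us to take $\tau=1$. Put $Y_\ell=A_\ell(I+A_\ell)^{-1}$, so that $Y_\ell^{-1}=I+A_\ell'$. Inverting the operator inequality in Assumption~\ref{ass:reg}~(b) gives
\[
(Y_1+Y_2)^{-1}\le M(I+A^{-1}).
\]
Let $w_\ell$ be the minimizer in $K_{A_\ell'}(1,v)$, let $K=K_{A_1'}(1,v)+K_{A_2'}(1,v)$, and let $r=w_1-w_2$. Since $A^{-1}\le A_\ell'$, we have $((I+A^{-1})r,r)\le2K$. The vectors $r_\ell=Y_\ell(Y_1+Y_2)^{-1}r$ satisfy $r_1+r_2=r$ and
\[
\sum_\ell\big((I+A_\ell')r_\ell,r_\ell\big)=\big((Y_1+Y_2)^{-1}r,r\big)\le2MK.
\]
With $w=w_1-r_1=w_2+r_2$, we conclude that
\[
K_{A'}(1,v)\le\sum_\ell\big(\|v-w\|^2+(A_\ell'w,w)\big)\le2K+4MK\le6MK.
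\]

We turn to (a). Part (b) for the dual pair and \eqref{eq:Kint} give
\begin{equation}\label{eq:dualfrac}
\|(A')^{1-s}w\|^2\le6M\big(\|A_1^{s-1}w\|^2+\|A_2^{s-1}w\|^2\big)\qquad\text{for all }w\in H,
\end{equation}
where the case $s=1$ is trivial. Take $w=(A')^{-1}A_1^{-s}v$. From $(A')^{-1}=A_2A^{-1}A_1=A_1-A_1A^{-1}A_1$ we obtain
\[
A_2^{s-1}w=A_2^sA^{-1}A_1^{1-s}v,\qquad A_1^{s-1}w=v-A_1^sA^{-1}A_1^{1-s}v.
\]
Assumption~\ref{ass:reg}~(a) and \eqref{eq:heinz} show that $\|A_\ell^sA^{-1}A_1^{1-s}\|\le M$. Hence \eqref{eq:dualfrac} bounds the operator $(A')^{-s}(A_1')^s$, and thus its adjoint, in terms of $M$. The same argument applies to $A_2'$.
\end{proof}

\section{Iteration scheme}\label{sec:scheme}

We first fix the parameters in \eqref{eq:scheme}. We then pass to a variable in which a step with a constant parameter is a contraction.

\subsection{Parameter cycle}

For $\delta\in(0,\frac1{32}]$, set
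\begin{equation}\label{eq:cycle}
\tau(t)=\frac1{a\cosh(\delta t)},\qquad\tau_k=\tau(k),\qquad m=\Big\lceil\frac1\delta\ln\frac{2\kappa}\delta\Big\rceil.
\end{equation}
One \emph{cycle} starts from an arbitrary $u_{-m}\in H$ and performs the $2m$ steps \eqref{eq:scheme} with $k=-m,\dots,m-1$. Its output $u_m$ is the input of the next cycle. The parameter thus rises from below $1/b$ to $1/a$ and then falls again. For $t\in\R$ and $k\in\Z$, we have
\begin{equation}\label{eq:tau}
\e^{-\delta|t|}\le a\tau(t)\le2\e^{-\delta|t|},\qquad b\tau(t)\le\delta\e^{-\delta(|t|-m)},\qquad|\gamma_k|\le\frac\delta2,
\end{equation}
where $\gamma_k=\half\ln(\tau_{k+1}/\tau_k)$. The error $e_k=u_k-u$ satisfies
\begin{equation}\label{eq:error}
e_{k+1}=S(\tau_k)e_k,\qquad S(\tau)=I-\omega\tau R_2(\tau)R_1(\tau)A,\qquad R_\ell(\tau)=(I+\tau A_\ell)^{-1}.
\end{equation}
To avoid boundary terms in the analysis, we continue this recursion to all $k\in\Z$. Complex parameters act on the complexification of $H$.

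\begin{lemma}\label{lem:tails}
Let Assumption~\ref{ass:A} hold. For $\tau\in\mathbb C$ with $b|\tau|\le\frac1{16}$, we have
\[
\|S(\tau)-I\|_A\le8b|\tau|\qquad\text{and}\qquad\|S(\tau)^{\pm1}\|_A\le\e^{16b|\tau|}.
\]
The errors of a cycle extend uniquely to a solution $(e_k)_{k\in\Z}$ of \eqref{eq:error}. It has limits $e_{\pm\infty}$, and
\[
\|e_{-\infty}\|_A\le C\|e_{-m}\|_A,\qquad\|e_m\|_A\le C\|e_\infty\|_A.
\]
\end{lemma}

\begin{proof}
We have $\|A_\ell\|_A=\|A\,(A^{-1/2}A_\ell A^{-1/2})\|\le b$, so $\|R_\ell(\tau)\|_A\le2$. This gives the first bound, and a Neumann series gives the second. The remaining claims follow because, by \eqref{eq:tau}, $b\tau_k\le\delta$ for $|k|\ge m$ and $\sum_{|k|\ge m}b\tau_k\le4$.
\end{proof}

\subsection{Transformed recursion}\label{subsec:transformed}

For $\tau>0$, we define
\[
U_\ell=2R_\ell-I,\qquad U=U_1U_2,\qquad F=\tau R_1AR_2,\qquad P=(I+\tau A)^{-1},\qquad\Lambda=I-P=\tau AP.
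\]
Then $\|U_\ell\|\le1$ and
\[
F=(I-R_1)R_2+R_1(I-R_2)=\tfrac12(I-U),
\]
so $\|I-\omega F\|\le1$. For $\omega=1$, the operator $I-F$ is the conjugated step of \cite[Lemmas~4.2 and D.1]{EHJ}. We write $F_k$, $P_k$ and $\Lambda_k$ for the operators with $\tau=\tau_k$.

The main variable of the analysis is the scaled residual
\begin{equation}\label{eq:g}
g_k=\tau_k^{1/2}R_1(\tau_k)Ae_k.
\end{equation}
By \eqref{eq:error}, we have $R_1(\tau_k)Ae_{k+1}=(I-\omega F_k)R_1(\tau_k)Ae_k$. Moreover,
\[
\e^{\gamma_k}R_1(\tau_{k+1})R_1(\tau_k)^{-1}=\e^{\gamma_k}R_1(\tau_{k+1})+\e^{-\gamma_k}\big(I-R_1(\tau_{k+1})\big).
\]
Together, these identities yield
\begin{equation}\label{eq:rec}
g_{k+1}=\big(\cosh(\gamma_k)I+\sinh(\gamma_k)U_1(\tau_{k+1})\big)(I-\omega F_k)g_k.
\end{equation}
The first factor has norm at most $\e^{|\gamma_k|}$.

Suppose that $A_1$ and $A_2$ are invertible, and mark by a prime the objects formed from the dual pair and the parameter $1/\tau$. Then $P'=(I+\tau^{-1}A')^{-1}$ and
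\begin{equation}\label{eq:symmetry}
R_\ell'=I-R_\ell,\qquad U_\ell'=-U_\ell,\qquad U'=U,\qquad F'=F,\qquad\gamma_k'=-\gamma_k.
\end{equation}
Hence the \emph{same} sequence $(g_k)$ satisfies \eqref{eq:rec} for the dual pair with the parameters $1/\tau_k$.

\section{Convergence analysis}\label{sec:analysis}

Section~\ref{subsec:basic} compares one ADI step with backward Euler steps for $A$ and $A'$. The defect is bounded by the form $Q(g)=(Fg,g)$. Section~\ref{subsec:results} sums the defects over a cycle and shows that the sum is small.

In all lemmas of this section, Assumptions~\ref{ass:A} and \ref{ass:reg} hold and $A_1,A_2$ are invertible. The last restriction is removed in the proofs of the theorems.

\subsection{Basic estimates}\label{subsec:basic}

In the first three lemmas, $\tau>0$ is fixed and $g\in H$ is arbitrary. By scaling, we take $\tau=1$ in their proofs.

\begin{lemma}\label{lem:identity}
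Let $x=R_2g$, $y=R_1U_2g$ and $D(g)=\tau(A_2x,x)+\tau(A_1y,y)$. Then
\[
Fg=x-y=\tau A_2x+\tau A_1y,\qquad Q(g)=\|Fg\|^2+D(g),\qquad4D(g)=\|g\|^2-\|Ug\|^2.
\]
\end{lemma}

\begin{proof}
The identity $F=R_2-R_1U_2$ gives $Fg=x-y$. Since $U_2g=x-A_2x=y+A_1y$, this equals $A_2x+A_1y$. Next, $g-Fg=y+A_2x$, and so
\[
Q(g)-\|Fg\|^2=(A_2x+A_1y,y)+(x-y,A_2x)=D(g).
\]
The last identity follows by expanding $\|g-2Fg\|^2$.
\end{proof}

\begin{lemma}\label{lem:key}
The following bounds hold:
\begin{enumerate}[label=(\roman*)]
\item $\|(\tau A)^{-s}(I-R_\ell)\|\le M$;
\item $\|R_2g-Pg\|+\|(\tau A)^{1/2}Pg\|\le CQ(g)^{1/2}$;
\item $\|(\tau A)^{-s}(F-\Lambda)g\|\le CQ(g)^{1/2}$;
\item $\|g-Pg-P'g\|\le CQ(g)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\|A^{-s}A_\ell^s\|\le M$ and $\|A_\ell^{1-s}R_\ell\|\le1$.

Let $x$ and $y$ be as in Lemma~\ref{lem:identity}. Then $K_{A_2}(1,x)\le(A_2x,x)$ and $K_{A_1}(1,x)\le\|x-y\|^2+(A_1y,y)$. Assumption~\ref{ass:reg}~(b) therefore gives
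\[
\|x-Px\|^2+\|A^{1/2}Px\|^2=K_A(1,x)\le MQ(g).
\]
The vector $p=Pg$ satisfies $p-Px=PA_2x$. Since $A_2\le I+A$, we have
\begin{equation}\label{eq:PA}
\|(I+A)^{1/2}PA_2x\|=\|(I+A)^{-1/2}A_2x\|\le\|A_2^{1/2}x\|\le D(g)^{1/2}.
\end{equation}
These two bounds prove (ii).

For (iii), we use $\Lambda g=Ap$ and Lemma~\ref{lem:identity} to write
\[
(F-\Lambda)g=A_2(x-p)+A_1(y-p).
\]
As $0\le1-s<\half$, every $w\in H$ satisfies
\[
\|A^{-s}A_\ell w\|\le M\|A_\ell^{1-s}w\|\le M\big(\|w\|+\|A_\ell^{1/2}w\|\big).
\]
By (ii) and Lemma~\ref{lem:identity}, the norms of $x-p$, $y-p$, $A_2^{1/2}x$, $A_1^{1/2}y$ and $A_\ell^{1/2}p$ are all at most $CQ(g)^{1/2}$. This proves (iii).

Finally, Lemma~\ref{lem:dual} allows us to apply (ii) to the dual pair. By \eqref{eq:symmetry}, this gives $\|(I-R_2)g-P'g\|\le CQ(g)^{1/2}$. Together with (ii), we obtain (iv).
\end{proof}

The next lemma is needed only for $\omega=2$, where a step dissipates $D(g)$ but not $\|Fg\|^2$.

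\begin{lemma}\label{lem:second}
We have $Q(g)\le C\big(\|g\|^2-\|U^2g\|^2+\|(I-U)^2g\|^2\big)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:identity}, the bound \eqref{eq:PA} and its analogue for $A_1y$ give $\|PFg\|\le2D(g)^{1/2}$. The form $D$ depends only on $U$, so \eqref{eq:symmetry} gives $\|P'Fg\|\le2D(g)^{1/2}$ as well. We apply Lemma~\ref{lem:key}~(iv) to $Fg$ and find
\[
\|Fg\|^2\le C\big(D(g)+Q(Fg)\big)=C\big(D(g)+D(Fg)+\|F^2g\|^2\big).
\]
Since $D$ is a non-negative quadratic form and $Fg=\half(g-Ug)$, we have $D(Fg)\le\half(D(g)+D(Ug))$. The claim now follows from $4D(g)+4D(Ug)=\|g\|^2-\|U^2g\|^2$.
\end{proof}

We now let the parameter vary and abbreviate $Q_k=(F_kg_k,g_k)$. The low frequency part of $g_k$ solves a perturbed parabolic recursion in which all operators are functions of $A$.

\begin{lemma}\label{lem:low}
Let $(g_k)$ satisfy \eqref{eq:rec} with $|\gamma_k|\le\delta/2$, and set $v_k=(\tau_kA)^{-1/2}P_k^{1/2}g_k$. Then $\Lambda_k^{1/2}v_k=P_kg_k$ and
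\[
v_{k+1}=\e^{-\omega\Lambda_k}v_k+\Lambda_k^{s-1/2}\xi_k\qquad\text{with}\quad\|\xi_k\|\le C\big(Q_k^{1/2}+\delta\|g_k\|\big).
\]
\end{lemma}

\begin{proof}
Let $W_k=(\tau_kA)^{-1/2}P_k^{1/2}=\Lambda_k^{-1/2}P_k$. The first claim is then immediate. Since $P_kP_{k+1}^{-1}=I+(\e^{2\gamma_k}-1)\Lambda_k$, we have
\[
\e^{\gamma_k}W_{k+1}=W_k\big(I+(\e^{2\gamma_k}-1)\Lambda_k\big)^{-1/2}=W_k(I+\Lambda_kZ_k),
\]
where $Z_k$ is a function of $A$ with $\|Z_k\|\le C\delta$. By \eqref{eq:rec}, the vector $\tilde g=\e^{-\gamma_k}g_{k+1}$ satisfies $\|\tilde g\|\le2\|g_k\|$ and
\[
\tilde g=(I-\omega F_k)g_k+\eta_k,\qquad\eta_k=(\e^{-2\gamma_k}-1)\big(I-R_1(\tau_{k+1})\big)(I-\omega F_k)g_k.
\]
We have $v_{k+1}=W_k(I+\Lambda_kZ_k)\tilde g$. The stated recursion therefore holds with
\[
\xi_k=\Lambda_k^{-s}P_k\Big[\big(I-\omega\Lambda_k-\e^{-\omega\Lambda_k}\big)g_k-\omega(F_k-\Lambda_k)g_k+\eta_k+\Lambda_kZ_k\tilde g\Big].
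\]
We bound the four terms in order. The first is at most $2\|\Lambda_k^{2-s}P_kg_k\|\le2\|(\tau_kA)^{1/2}P_kg_k\|$, which is at most $CQ_k^{1/2}$ by Lemma~\ref{lem:key}~(ii). For the next two, we use $\Lambda_k^{-s}P_k=P_k^{1-s}(\tau_kA)^{-s}$. The second is then at most $CQ_k^{1/2}$ by Lemma~\ref{lem:key}~(iii). The third is at most $C\delta\|g_k\|$ by Lemma~\ref{lem:key}~(i) and $\tau_{k+1}\le2\tau_k$. The fourth is at most $\|Z_k\tilde g\|\le C\delta\|g_k\|$.
\end{proof}

\subsection{Convergence results}\label{subsec:results}

Let $(e_k)_{k\in\Z}$ be the sequence of Lemma~\ref{lem:tails} and define $g_k$ by \eqref{eq:g}. We set
\[
\Gamma=\Big(\sum_{k\in\Z}\|g_k\|^2\Big)^{\half}\qquad\text{and}\qquad\Sigma=\Big(\sum_{k\in\Z}Q_k\Big)^{\half}.
\]
Both sums are finite, because $(e_k)$ is bounded and $(\tau_k)$ is summable. We first bound $\Gamma$ and the final error in terms of $\Sigma$.

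\begin{lemma}\label{lem:reduction}
For every $\omega\in(0,2]$, we have
\begin{align*}
\Gamma&\le C\|e_{-\infty}\|_A+C\delta^{s-1}(\Sigma+\delta\Gamma),\\
\|e_\infty\|_A&\le\e^{-\omega/(3\delta)}\|e_{-\infty}\|_A+C\delta^{s-1}(\Sigma+\delta\Gamma).
\end{align*}
\end{lemma}

\begin{proof}
The sequence $v_k=P_k^{1/2}A^{-1/2}R_1(\tau_k)Ae_k$ of Lemma~\ref{lem:low} tends to $A^{1/2}e_{\pm\infty}$ as $k\to\pm\infty$, and $\|\xi\|_{\ell^2}\le C(\Sigma+\delta\Gamma)$. For $|k|\le1/\delta$ we have $a\tau_k\ge\half$ and hence $\Lambda_k\ge\frac13I$. Thus $\sum_k\Lambda_k\ge(3\delta)^{-1}I$. Letting $n\to\infty$ in Lemma~\ref{lem:parabolic} gives the second claim, as well as
\[
\Big(\sum_k\|P_kg_k\|^2\Big)^{\half}\le C\|e_{-\infty}\|_A+C\delta^{s-1}(\Sigma+\delta\Gamma).
\]
By Lemma~\ref{lem:dual} and \eqref{eq:symmetry}, Lemma~\ref{lem:low} also applies to the dual pair, with the same $g_k$ and $Q_k$. The dual sequence $v_k'=\tau_k^{1/2}(A')^{-1/2}(P_k')^{1/2}g_k$ tends to zero as $k\to-\infty$. Hence Lemma~\ref{lem:parabolic} gives
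\[
\Big(\sum_k\|P_k'g_k\|^2\Big)^{\half}\le C\delta^{s-1}(\Sigma+\delta\Gamma).
\]
The first claim follows from these two bounds, Lemma~\ref{lem:key}~(iv) and $\delta^{s-1}\ge1$.
\end{proof}

It remains to gain a factor $\delta^{1/2}$ in $\Sigma$. For $\omega<2$, this follows from the contraction property.

\begin{lemma}\label{lem:dissDR}
For $\omega\in(0,2)$, we have $\omega(2-\omega)\Sigma^2\le\delta\Gamma^2$.
\end{lemma}

\begin{proof}
Since $\|F_kg_k\|^2\le Q_k$, the recursion \eqref{eq:rec} gives
\[
\e^{-\delta}\|g_{k+1}\|^2\le\|(I-\omega F_k)g_k\|^2\le\|g_k\|^2-\omega(2-\omega)Q_k.
\]
We sum over $k\in\Z$ and use $1-\e^{-\delta}\le\delta$.
\end{proof}

For $\omega=2$, we must show in addition that $g_k$ hardly oscillates in $k$. We do so by continuation to complex times, a device familiar from adiabatic theory \cite{JKP}.

\begin{lemma}\label{lem:band}
Let $\omega=2$ and $\hat g(\vartheta)=\sum_kg_k\e^{-ik\vartheta}$. For $|\vartheta|\le\pi$, we have
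\[
\|\hat g(\vartheta)\|\le C\kappa^3\delta^{-4}\e^{-|\vartheta|/\delta}\|e_{-\infty}\|_A.
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $\|e_{-\infty}\|_A\le1$. Consider $t=t_1+it_2$ in the strip $|t_2|\le1/\delta$. There, $\operatorname{Re}\cosh(\delta t)\ge\half\cosh(\delta t_1)$, while $|\cosh(\delta t)|$ and $|\sinh(\delta t)|$ are at most $\cosh(\delta t_1)$. With the principal logarithm and $\gamma(t)=\half(\log\tau(t+1)-\log\tau(t))$, it follows that
\[
\operatorname{Re}\tau(t)>0,\qquad\tau(t_1)\le|\tau(t)|\le2\tau(t_1),\qquad|\gamma(t)|\le\delta.
\]
In particular, $R_\ell(\tau(t))$ and $U_\ell(\tau(t))$ are still contractions. By Lemma~\ref{lem:tails} and \eqref{eq:tau}, the limit
\[
e(t)=\lim_{n\to\infty}S(\tau(t-1))S(\tau(t-2))\cdots S(\tau(t-n))e_{-\infty}
\]
exists locally uniformly. It is continuous on the strip and holomorphic in its interior, and it satisfies $e(k)=e_k$ and $e(t+1)=S(\tau(t))e(t)$.

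The function $g(t)=\tau(t)^{1/2}R_1(\tau(t))Ae(t)$ interpolates $(g_k)$. The derivation of \eqref{eq:rec} is algebraic and remains valid for complex $t$. Using $|\cosh\gamma|+|\sinh\gamma|\le\e^{|\gamma|}$ and \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:complex}
\|g(t+1)\|\le\e^\delta\|g(t)\|,\qquad\|g(t)\|\le\big(b|\tau(t)|\big)^{\half}\|e(t)\|_A\le\e^{-\delta(|t_1|-m)/2}\|e(t)\|_A.
\end{equation}
For $t_1\le-m$, Lemma~\ref{lem:tails} gives $\|e(t)\|_A\le C$ and thus $\|g(t)\|\le C$. The first bound in \eqref{eq:complex} then gives $\|g(t)\|\le C\e^{2\delta m}$ for $t_1\le m+1$. For $m\le t_1\le m+1$, we deduce that
\[
\|e(t)\|_A\le a^{-\half}\|Ae(t)\|\le2\big(a|\tau(t)|\big)^{-\half}\|g(t)\|\le C\e^{5\delta m/2}.
\]
By Lemma~\ref{lem:tails}, the bound $\|e(t)\|_A\le C\e^{5\delta m/2}$ extends to all $t_1\ge m$. We use the second bound in \eqref{eq:complex} for $|t_1|\ge m$ and note that $\e^{\delta m}\le4\kappa/\delta$. On the whole strip, this yields
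\[
\|g(t)\|\le C\e^{3\delta m}\e^{-\delta|t_1|/2}\le C\kappa^3\delta^{-3}\e^{-\delta|t_1|/2}.
\]
Moving the line of integration to $t_2=\pm1/\delta$ shows that the Fourier transform $\mathcal Fg(\zeta)=\int_\R g(t)\e^{-it\zeta}\,\mathrm{d}t$ has norm at most $C\kappa^3\delta^{-4}\e^{-|\zeta|/\delta}$. The Poisson summation formula $\hat g(\vartheta)=\sum_{j\in\Z}\mathcal Fg(\vartheta+2\pi j)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:dissPR}
Let $\omega=2$. There is $\delta_1>0$, depending only on $s$ and $M$, such that
\[
\Sigma^2\le C\delta\big(\Gamma^2+\|e_{-\infty}\|_A^2\big)\qquad\text{for }\delta\le\frac{\delta_1}{1+\ln\kappa}.
\]
\end{lemma}

\begin{proof}
The spectral theorem gives $\|U_\ell(\tau_{k+1})-U_\ell(\tau_k)\|\le\delta$. Together with \eqref{eq:rec}, this shows that
\begin{equation}\label{eq:frozen}
\|g_{k+j}-U(\tau_k)^jg_k\|\le C\delta\|g_k\|\qquad\text{for }j\in\{1,2\}.
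\end{equation}
Write $\Delta g_k=g_{k+1}-g_k$. We insert \eqref{eq:frozen} into Lemma~\ref{lem:second} and sum over $k$. The terms $\|g_k\|^2-\|g_{k+2}\|^2$ cancel, and we obtain
\[
\Sigma^2\le C\|\Delta^2g\|_{\ell^2}^2+C\delta\Gamma^2.
\]
For $\theta\in(0,1]$, Parseval's identity and Lemma~\ref{lem:band} give
\[
\|\Delta^2g\|_{\ell^2}^2\le\theta^2\|\Delta g\|_{\ell^2}^2+C\kappa^6\delta^{-8}\e^{-2\theta/\delta}\|e_{-\infty}\|_A^2.
\]
Further, \eqref{eq:frozen} and $\|F_kg_k\|^2\le Q_k$ give $\|\Delta g\|_{\ell^2}^2\le8\Sigma^2+C\delta^2\Gamma^2$. We fix $\theta$, depending only on $s$ and $M$, so small that the resulting term $C\theta^2\Sigma^2$ can be absorbed. Then
\[
\Sigma^2\le C\delta\Gamma^2+C\kappa^6\delta^{-8}\e^{-2\theta/\delta}\|e_{-\infty}\|_A^2.
\]
With $\delta_1=\theta/6$, we have $\kappa^6\le\e^{\theta/\delta}$. The claim follows from $\delta^{-8}\e^{-\theta/\delta}\le C\delta$.
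\end{proof}

We can now state the two main results. The first includes the Douglas--Rachford iteration.

\begin{theorem}\label{thm:DR}
Let Assumptions~\ref{ass:A} and \ref{ass:reg} hold and let $\omega\in(0,2)$. There are $\delta_0>0$ and $C$, depending only on $s$, $M$ and $\omega$, such that for $\delta\le\delta_0$ and every $u_{-m}\in H$ the cycle \eqref{eq:cycle} satisfies
\begin{equation}\label{eq:main}
\|u_m-u\|_A\le C\delta^{s-\half}\|u_{-m}-u\|_A\le\tfrac12\|u_{-m}-u\|_A.
\end{equation}
With $\delta=\delta_0$, repeated cycles reduce the error by a factor $\varepsilon\in(0,\half]$ in at most $C(1+\ln\kappa)\ln(1/\varepsilon)$ steps.
\end{theorem}

\begin{proof}
Suppose first that $A_1$ and $A_2$ are invertible. By Lemma~\ref{lem:dissDR},
\begin{equation}\label{eq:gain}
\delta^{s-1}(\Sigma+\delta\Gamma)\le C\delta^{s-\half}\big(\Gamma+\|e_{-\infty}\|_A\big).
\end{equation}
Since $s>\half$, the first bound of Lemma~\ref{lem:reduction} gives $\Gamma\le C\|e_{-\infty}\|_A$ for small $\delta$. The second then gives $\|e_\infty\|_A\le C\delta^{s-1/2}\|e_{-\infty}\|_A$. Lemma~\ref{lem:tails} yields \eqref{eq:main}, after decreasing $\delta_0$ if necessary.

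In the general case, we replace $A_\ell$ by $(A_\ell+\nu A)/(1+2\nu)$ with $\nu>0$. These operators are invertible and have the sum $A$. For small $\nu$, they satisfy Assumption~\ref{ass:reg} with the constant $2M$. Indeed, (a) holds by continuity, and each $K_{A_\ell}$ decreases at most by the factor $1+2\nu$. The error after one cycle is continuous in $\nu$, so \eqref{eq:main} follows as $\nu\to0$.

Finally, $\lceil\log_2(1/\varepsilon)\rceil$ cycles suffice, and for $\delta=\delta_0$ each has $2m\le C(1+\ln\kappa)$ steps.
\end{proof}

For the Peaceman--Rachford iteration, we use the same cycle with a smaller $\delta$.

\begin{theorem}\label{thm:PR}
Let Assumptions~\ref{ass:A} and \ref{ass:reg} hold and let $\omega=2$. There are $\delta_0>0$ and $C$, depending only on $s$ and $M$, such that \eqref{eq:main} holds for $\delta\le\delta_0/(1+\ln\kappa)$ and every $u_{-m}\in H$. With $\delta=\delta_0/(1+\ln\kappa)$, repeated cycles reduce the error by a factor $\varepsilon\in(0,\half]$ in at most $C(1+\ln\kappa)^2\ln(1/\varepsilon)$ steps.
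\end{theorem}

\begin{proof}
The bound \eqref{eq:gain} now follows from Lemma~\ref{lem:dissPR}, and the rest of the previous proof is unchanged. For the stated $\delta$, we have $2m\le C(1+\ln\kappa)^2$.
\end{proof}

\begin{remark}
The theorems concern the cycle \eqref{eq:cycle}. They make no claim about other parameter sets or orderings, and the constants have not been optimized. The dependence on $\kappa$ in Theorem~\ref{thm:DR} is optimal by Lemma~\ref{lem:lower} below. We do not know whether the second logarithm in Theorem~\ref{thm:PR} is necessary.
\end{remark}

\section{Example: The five-point scheme on a Lipschitz domain}\label{sec:example}

We now treat the problem for which the iteration was designed. After describing the equation, we verify Assumption~\ref{ass:reg} for its discretization and state the resulting iteration counts.

\subsection{Continuous problem}\label{subsec:cont}

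Let $\Omega\subset(0,1)^2$ be a Lipschitz domain and consider
\begin{equation}\label{eq:pde}
-\partial_{x_1}(\mu_1\partial_{x_1}u)-\partial_{x_2}(\mu_2\partial_{x_2}u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For some $\mu>1$, we assume that $\mu_\ell\colon\R^2\to[\mu^{-1},\mu]$ has total variation at most $\mu$ on every line parallel to the $x_\ell$-axis. This allows Lipschitz coefficients, and piecewise Lipschitz coefficients with jumps of any size across polygonal interfaces. In this section and in Appendix~\ref{app:lattice}, constants may depend on $\Omega$ and $\mu$, but never on the mesh size $h\in(0,\half]$.

\subsection{Finite difference discretization}

Let $G=\{\x\in\Z^2:h\x\in\Omega\}$ and let $H\subset\ell^2(\Z^2)$ consist of the functions that vanish outside $G$. With the unit vectors $\mathbf n_\ell$, we set $\partial_\ell v(\x)=v(\x+\mathbf n_\ell)-v(\x)$ and $\nabla=(\partial_1,\partial_2)$. The directional parts of the five-point scheme are given by
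\begin{equation}\label{eq:five}
(A_\ell v,w)=h^{-2}\sum_{\x\in\Z^2}\mu_\ell\big(h\x+\tfrac h2\mathbf n_\ell\big)\,\partial_\ell v(\x)\,\partial_\ell w(\x),\qquad v,w\in H.
\end{equation}
On each grid line, $G$ lies within at most $1/h$ consecutive points, so $\|v\|\le h^{-1}\|\partial_\ell v\|$ on $H$. Thus Assumption~\ref{ass:A} holds with $a=\mu^{-1}$ and $b=8\mu h^{-2}$.

Assumption~\ref{ass:reg} is invariant under scaling, so we omit the factor $h^{-2}$ while verifying it. Let $L_\ell=\partial_\ell^*\partial_\ell$ and $L=L_1+L_2$ act on $\ell^2(\Z^2)$. These are commuting Fourier multipliers, and $\|L\|\le8$. The Dirichlet Laplacian $A_0\colon H\to H$ is defined by $(A_0v,w)=(\nabla v,\nabla w)$. The minimum in $K_{L_\ell}$ is taken over a larger space than that in $K_{A_\ell}$. We therefore have
\begin{equation}\label{eq:compare}
\mu^{-1}A_0\le A\le\mu A_0,\qquad K_{L_\ell}(\tau,v)\le\mu K_{A_\ell}(\tau,v)\quad\text{for }v\in H.
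\end{equation}
The geometry of $\Omega$ enters only through Lemmas~\ref{lem:Klattice} and \ref{lem:shift}, which compare $A_0$ with $L$.

\begin{lemma}\label{lem:FDb}
The operators \eqref{eq:five} satisfy Assumption~\ref{ass:reg}~(b) with a constant independent of $h$.
\end{lemma}

\begin{proof}
The function $z\mapsto z/(1+z)$ is subadditive on $[0,\infty)$, so $K_L\le K_{L_1}+K_{L_2}$. By \eqref{eq:compare} and Lemma~\ref{lem:Klattice}, we obtain
\[
K_A\le\mu K_{A_0}\le CK_L\le C(K_{A_1}+K_{A_2})\qquad\text{on }H.\qedhere
\]
\end{proof}

For part (a), we treat the coefficients by the perturbation argument of Meyers \cite{Meyers}, in a fractional Sobolev scale as in \cite{Jochmann}.

\begin{lemma}\label{lem:FDa}
The operators \eqref{eq:five} satisfy Assumption~\ref{ass:reg}~(a) with $s>\half$ and $M$ independent of $h$.
\end{lemma}

\begin{proof}
Let $\sigma_0\in(0,\frac18]$ be as in Lemma~\ref{lem:shift} and let $\sigma\in(0,\sigma_0]$. The Riesz projection is bounded on $L^2((-\pi,\pi),|\vartheta|^\alpha\,\mathrm{d}\vartheta)$ for $|\alpha|<1$, see \cite{HMW}. The symbol of $L_\ell^{2\sigma}$ is $|2\sin(\vartheta_\ell/2)|^{4\sigma}$. On a grid line in direction $\ell$, multiplication by the indicator function of a half-line is therefore bounded in the norm $\|L_\ell^\sigma\cdot\|$, uniformly in the end point.

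A sequence of bounded variation is a constant plus a combination of such indicator functions, and the moduli of the coefficients sum to its variation. Hence multiplication by the coefficient in \eqref{eq:five} is bounded in $\|L_\ell^\sigma\cdot\|$. Plancherel's theorem now gives
\begin{equation}\label{eq:form}
|(A_\ell v,w)|\le C_\sigma\|L_\ell^{1/2+\sigma}v\|\,\|L_\ell^{1/2-\sigma}w\|\qquad\text{for }v,w\in H.
\end{equation}
By \eqref{eq:compare} and \eqref{eq:Kint}, we have $\|L_\ell^{1/2-\sigma}w\|\le C\|A_\ell^{1/2-\sigma}w\|$. We take $w=A_\ell^{2\sigma}v$ and use Lemma~\ref{lem:shift} to find
\begin{equation}\label{eq:AlA0}
\|A_\ell^{1/2+\sigma}v\|\le C_\sigma\|L^{1/2+\sigma}v\|\le C_\sigma\|A_0^{1/2+\sigma}v\|.
\end{equation}

It remains to replace $A_0$ by $A$. The operator $T=I-\mu^{-1}A_0^{-1/2}AA_0^{-1/2}$ satisfies $\|T\|\le1-\mu^{-2}$ by \eqref{eq:compare}. Lemma~\ref{lem:shift} and \eqref{eq:form} with $\sigma=\sigma_0$ give $\|A_0^{\sigma_0}TA_0^{-\sigma_0}\|\le C$. By the three lines theorem,
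\[
\|A_0^\sigma TA_0^{-\sigma}\|\le(1-\mu^{-2})^{1-\sigma/\sigma_0}C^{\sigma/\sigma_0}.
\]
We fix $\sigma>0$, independent of $h$, such that the right-hand side is at most $1-\half\mu^{-2}$. Then
\[
\|A_0^{1/2+\sigma}v\|\le2\mu\|A_0^{\sigma-1/2}Av\|\le C\|A^{1/2+\sigma}v\|,
\]
where the last step applies the L\"owner--Heinz inequality to $A_0^{-1}\le\mu A^{-1}$. Together with \eqref{eq:AlA0}, this proves the claim for $s=\half+\sigma$.
\end{proof}

\subsection{Iteration counts}

\begin{theorem}\label{thm:FD}
Let $\Omega$, $\mu_1$ and $\mu_2$ be as in Section~\ref{subsec:cont}, let $A_\ell$ be given by \eqref{eq:five}, and let $\omega\in(0,2]$. Take $a=\mu^{-1}$ and $b=8\mu h^{-2}$ in \eqref{eq:cycle}, and choose $\delta$ as in Theorem~\ref{thm:DR} or \ref{thm:PR}. For every initial guess, repeated cycles reduce the energy norm of the error by a factor $\varepsilon\in(0,\half]$ in at most
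\[
C\ln(1/h)\ln(1/\varepsilon)\ \text{ steps if }\omega<2,\qquad C\ln^2(1/h)\ln(1/\varepsilon)\ \text{ steps if }\omega=2.
\]
The constant $C$ depends only on $\Omega$, $\mu$ and $\omega$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:FDb} and \ref{lem:FDa}, Theorems~\ref{thm:DR} and \ref{thm:PR} apply with $\kappa=8\mu^2h^{-2}$ and with $s$ and $M$ independent of $h$.
\end{proof}

No choice of parameters removes the factor $\ln(1/h)$, even in the commuting case. This is well known for the model problem, and we include a short argument.

\begin{lemma}\label{lem:lower}
Let $\Omega=(0,1)^2$, $\mu_1=\mu_2=1$, $h=1/n$ and $\omega\in(0,2]$. If $N$ steps \eqref{eq:scheme} with given positive parameters halve every initial error in the energy norm, then $N\ge\lfloor\log_2n\rfloor/32$.
\end{lemma}

\begin{proof}
Let $j$ run through the $\lfloor\log_2n\rfloor$ powers of two in $[1,n/2]$. For each $j$, the operators $A_1$ and $A_2$ have a common eigenvector with the same eigenvalue $\lambda_j=4h^{-2}\sin^2(j\pi h/2)$, and $\lambda_{2j}\ge2\lambda_j$. Step $k$ multiplies this eigenvector by $1-2\omega z_{jk}/(1+z_{jk})^2\in[0,1]$, where $z_{jk}=\tau_k\lambda_j$. Hence $\half\le4\sum_k\min(z_{jk},z_{jk}^{-1})$ for every $j$. We sum over $j$ and use $\sum_j\min(z_{jk},z_{jk}^{-1})\le4$.
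\end{proof}

\appendix

\section{Basic results}\label{app:basic}

The following smoothing estimate is used for both parabolic evolutions in Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:parabolic}
Let $B$ be self-adjoint and positive definite on $H$. With $\tau_k$ from \eqref{eq:cycle}, let either $\rho_k=\tau_k$ for all $k$ or $\rho_k=1/\tau_k$ for all $k$, and set $\Lambda_k=\rho_kB(I+\rho_kB)^{-1}$. Suppose that $s\in(\half,1]$ and
\[
v_{k+1}=\e^{-\omega\Lambda_k}v_k+\Lambda_k^{s-1/2}\xi_k\qquad\text{for }k\in\Z.
\]
Then, for every $n\in\N$,
\begin{align*}
\Big(\sum_{k=-n}^{n-1}\|\Lambda_k^{1/2}v_k\|^2\Big)^{\half}&\le C\|v_{-n}\|+C\delta^{s-1}\|\xi\|_{\ell^2},\\
\|v_n\|&\le\Big\|\exp\Big(-\omega\sum_{k=-n}^{n-1}\Lambda_k\Big)v_{-n}\Big\|+C\delta^{s-1}\|\xi\|_{\ell^2}.
\end{align*}
\end{lemma}

\begin{proof}
After diagonalizing $B$, it suffices to treat $H=\R$ and $B=\lambda>0$. Then $\Lambda_k=z_k/(1+z_k)$ with $z_k=\rho_k\lambda$. Put $q_k=\e^{-\omega\Lambda_k}$ and $c=1-\e^{-\omega}$, so that $1-q_k\ge c\Lambda_k$. We work with the seminorm
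\[
|v|_*=\Big(v_n^2+c\sum_{k=-n}^{n-1}\Lambda_kv_k^2\Big)^{\half}.
\]
By linearity, we may split $v$ into three parts.

The first part solves the homogeneous recursion with the initial value $v_{-n}$. It satisfies $v_{k+1}^2+c\Lambda_kv_k^2\le v_k^2$, so $|v|_*\le|v_{-n}|$. Its final value is the exponential term in the claim.

The second part has initial value zero and is driven by those $\xi_k$ for which $\Lambda_k\le\delta$. For these indices, $\Lambda_k\le z_k\le2\delta$. Superposition of homogeneous solutions gives
\[
|v|_*\le\sum_{\Lambda_k\le\delta}\Lambda_k^{s-1/2}|\xi_k|\le\Big(\sum_{z_k\le2\delta}z_k^{2s-1}\Big)^{\half}\|\xi\|_{\ell^2}.
\]
By \eqref{eq:tau}, each interval $(z,2z]$ contains $z_k$ for at most $C/\delta$ indices $k$. Since $2s-1>0$, the last sum is at most $C\delta^{2s-2}$.

The third part has initial value zero and is driven by those $\xi_k$ for which $\Lambda_k>\delta$. By convexity, $(qv+r)^2\le qv^2+r^2/(1-q)$ for $q\in(0,1)$. Hence
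\[
v_{k+1}^2+c\Lambda_kv_k^2\le v_k^2+c^{-1}\delta^{2s-2}\xi_k^2.
\]
Summation gives $|v|_*\le C\delta^{s-1}\|\xi\|_{\ell^2}$. Adding the three parts proves both claims.
\end{proof}

\section{Auxiliary lattice results}\label{app:lattice}

We use the notation of Section~\ref{sec:example}. Regularity estimates for difference schemes in fractional Sobolev norms go back to \cite{Hackbusch}, see also \cite{Stevenson}. We prove the versions that we need directly.

Let $\square(\z,r)=\{\x\in\Z^2:|\x-\z|_\infty\le r\}$. There is $c_0>0$, independent of $h$, such that
\begin{equation}\label{eq:density}
\#\big(\square(\z,r)\setminus G\big)\ge c_0\,\#\square(\z,r)\qquad\text{for all }\z\in\Z^2\setminus G\text{ and }r\in\N.
\end{equation}
Indeed, $\Omega$ is bounded and satisfies a uniform exterior cone condition. Hence, for some $c>0$, the square with center $h\z$ and side $2rh$ contains an axis-parallel square of side $crh$ that does not meet $\Omega$. This proves \eqref{eq:density} for $cr\ge2$. For smaller $r$, it suffices to count the point $\z$.

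Let $d(\x)$ be the distance from $\x$ to $\Z^2\setminus G$ in the maximum norm. We write $\|w\|_{(r)}$ for the $\ell^2$-norm of $w$ on $\{d\le r\}$.

\begin{lemma}\label{lem:poincare}
For $r\in\N$ and $w\in\ell^2(\Z^2)$, we have $\|w\|_{(r)}\le C\big(r\|\nabla w\|_{(2r)}+\|w\|_{(0)}\big)$.
\end{lemma}

\begin{proof}
Choose a maximal set of points $\z\notin G$ with mutual distances greater than $r$. The squares $\square=\square(\z,2r)$ cover $\{d\le r\}$, lie in $\{d\le2r\}$ and have bounded overlap. Let $\bar w$ be the mean of $w$ on $\square$. The Poincar\'e inequality gives $\|w-\bar w\|_\square\le Cr\|\nabla w\|_\square$, and \eqref{eq:density} gives
\[
c_0^{1/2}\|\bar w\|_\square\le\|w\|_{\square\setminus G}+\|w-\bar w\|_\square.
\]
We square these bounds and sum over the squares.
\end{proof}

The cut-off function $\chi_r=\min(1,d/r)$ vanishes outside $G$. We use the product rule
\[
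\partial_\ell(\chi w)(\x)=\chi(\x+\mathbf n_\ell)\partial_\ell w(\x)+w(\x)\partial_\ell\chi(\x).
\]
It shows that $\nabla((1-\chi_r)w)$ is supported in $\{d\le r\}$ and that
\begin{equation}\label{eq:cutoff}
\|\nabla(\chi w)\|\le\|\nabla w\|+2r^{-1}\|w\|_{(r)}\qquad\text{for }\chi\in\{\chi_r,1-\chi_r\}.
\end{equation}

\begin{lemma}\label{lem:Klattice}
For $\tau>0$ and $v\in H$, we have $K_{A_0}(\tau,v)\le CK_L(\tau,v)$.
\end{lemma}

\begin{proof}
For $\tau\le1$, the bound $\|L\|\le8$ gives $K_{A_0}(\tau,v)\le\tau(Lv,v)\le9K_L(\tau,v)$.

For $\tau>1$, let $r=\lceil\sqrt\tau\,\rceil$ and let $w$ be the minimizer in $K_L(\tau,v)$. Since $\|w\|_{(0)}\le\|v-w\|$, Lemma~\ref{lem:poincare} gives $\|w\|_{(r)}^2\le CK_L(\tau,v)$. We use $\chi_rw\in H$ as a competitor in $K_{A_0}(\tau,v)$. The claim follows from \eqref{eq:cutoff} and $\|v-\chi_rw\|\le\|v-w\|+\|w\|_{(r)}$.
\end{proof}

The last proof uses Widman's hole-filling technique \cite{Widman}.

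\begin{lemma}\label{lem:shift}
There is $\sigma_0\in(0,\frac18]$, independent of $h$, such that
\[
\|L^pv\|\le C\|A_0^pv\|\qquad\text{for all }v\in H\text{ and }|p-\tfrac12|\le\sigma_0.
\]
\end{lemma}

\begin{proof}
We first take a unit vector $v$ in the spectral subspace of $A_0$ for $(0,\lambda]$. Then $\|A_0v\|\le\lambda$, and $\Phi(r)=\|\nabla v\|_{(r)}^2$ is at most $\lambda$.

For $r\in\N$, let $\chi=\min(1,\max(0,(2r+1-d)/r))$. This function equals one on $\{d\le r+1\}$ and vanishes outside $\{d\le2r\}$. Its differences are bounded by $1/r$ and supported in $\{r<d\le3r\}$. We apply the product rule to $(A_0v,\chi v)=(\nabla v,\nabla(\chi v))$ and find
\[
\Phi(r)\le\Big(\lambda+2r^{-1}\big(\Phi(3r)-\Phi(r)\big)^{\half}\Big)\|v\|_{(3r)}.
\]
Lemma~\ref{lem:poincare} gives $\|v\|_{(3r)}\le Cr\Phi(6r)^{1/2}$. By Young's inequality, there is a constant $C_1$ with
\[
\Phi(r)\le\tfrac12\Phi(6r)+C_1\big(\Phi(6r)-\Phi(r)\big)+C_1r^2\lambda^2.
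\]
Choose $\beta\in(0,1]$ such that $(C_1+\half)/(C_1+1)\le6^{-\beta}$. Then $\Phi(r)\le6^{-\beta}\Phi(6r)+r^2\lambda^2$. We iterate this $n$ times, where $n\ge0$ is the smallest integer with $6^nr\sqrt\lambda\ge1$, and obtain
\begin{equation}\label{eq:decay}
\Phi(r)\le\lambda(r\sqrt\lambda)^\beta\Big(1+\sum_{j=0}^{n-1}\big(6^jr\sqrt\lambda\big)^{2-\beta}\Big)\le C\lambda(r\sqrt\lambda)^\beta.
\end{equation}

Next, let $\nu\in(0,8)$, $w=\mathbf 1_{(\nu,\infty)}(L)v$ and $r=\lceil\nu^{-1/2}\rceil$. Then $r^2\le8/\nu$ and $\|w\|\le r\|\nabla w\|$. By \eqref{eq:cutoff},
\[
\|\nabla w\|^2=(\nabla v,\nabla w)=(A_0v,\chi_rw)+\big(\nabla v,\nabla((1-\chi_r)w)\big)\le\big(r\lambda+3\Phi(r)^{\half}\big)\|\nabla w\|.
\]
Thus $\|w\|\le r^2\lambda+3r\Phi(r)^{1/2}$. We combine this with \eqref{eq:decay} and $\|w\|\le1$. With $\sigma_0=\beta/8$, this gives
\[
\|\mathbf 1_{(\nu,\infty)}(L)v\|\le C(\lambda/\nu)^{1/2+2\sigma_0}.
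\]
The same bound is trivial for $\nu\ge8$.

Finally, let $\Pi_j$ and $\Pi_j^0$ be the spectral projections of $L$ and $A_0$ for $(2^j,2^{j+1}]$, $j\in\Z$. We have shown that $\|\Pi_i\Pi_j^0\|\le C\min\big(1,2^{-(1/2+2\sigma_0)(i-j)}\big)$. For arbitrary $v\in H$ and $|p-\half|\le\sigma_0$, it follows that
\[
2^{pi}\|\Pi_iv\|\le C\sum_j2^{-\sigma_0|i-j|}\,2^{pj}\|\Pi_j^0v\|.
\]
Young's inequality for convolutions completes the proof.
\end{proof}

\end{document}
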